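\documentclass[aps,prd,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\GF}{G_\text{F}}
\newcommand{\mw}{m_\text{W}}
\newcommand{\mz}{m_\text{Z}}
\newcommand{\dd}{\text{d}}
\newcommand{\pggg}{\text{p-Ps}\to3\gamma}

\begin{document}

\title{Lepton loops enhance the decay of parapositronium into three photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At one loop, the branching ratio of parapositronium into three photons is
$2\cdot10^{-75}$, because it contains a factor $(m_e/\mw)^8$. We show that this
suppression is absent at two loops. The standard model branching ratio is of
order $\alpha^3\GF^2m_e^4$, with a coefficient that we prove to be nonzero. We
also derive a sum rule for the contribution of heavy particles. It reproduces the
known $W$ amplitude and $Z$ logarithm, and gives $7\cdot10^{-63}$ for the muon
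loop alone, to logarithmic accuracy. For the leading, electron-loop contribution
it suggests a branching ratio near $10^{-46}$; this last number is an estimate.
\end{abstract}

\maketitle

\section{Introduction}

Parapositronium (p-Ps), the lowest bound state of an electron and a positron, is
even under charge conjugation $C$. Three photons are odd, so the decay $\pggg$
requires the weak interaction.

Bernreuther and Nachtmann estimated its branching ratio to be $10^{-27}$
\cite{BN}. Pokraka and Czarnecki computed the $W$ loops and found only
$4.4\cdot10^{-77}$ \cite{PC}. Czarnecki, Dagia, Gao and Toor recently added the
$Z$ loops \cite{CDGT}, in which the terms of order $1/\mz^2$ and $1/\mz^4$
unexpectedly cancel. They proposed their complete one-loop result,
\begin{equation}\label{eq:oneloop}
\text{Br}(\pggg;\text{one loop})=2.1\cdot10^{-75},
\end{equation}
as an upper limit on the standard model prediction.

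We show that Eq.~\eqref{eq:oneloop} is not the leading contribution. The
cancellation at order $\GF$ fails when one virtual photon is added. This costs a
factor $\alpha$ in the amplitude but gains $\mz^4/m^4$, where $m$ is the electron
mass. Photon--neutrino scattering offers a precedent: its amplitude vanishes for a
local interaction at lowest order \cite{GM}, and Karl and Novikov found that two
loops can dominate its parity-violating forward part \cite{KN}.

In Sec.~\ref{sec:amp} we relate the decay to a helicity asymmetry in
photon--electron collisions and treat the muon and electron loops.
Section~\ref{sec:rate} gives the rates and Sec.~\ref{sec:concl} our conclusions.
The derivations are in the appendices.

\section{Decay amplitude\label{sec:amp}}

We give both constituents the momentum $p=(m,\mathbf 0)$ and select the singlet
by $u\bar v\to(\slashed p+m)\gamma_5/\sqrt2$. The photons have momenta $k_i$,
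helicities $h_i$ and energies $mx_i$, with $x_1+x_2+x_3=2$.

Heavy particles generate local operators. Among those with two electron fields and
dimension at most ten, only one contributes to $\pggg$ at tree level
(Appendix~\ref{app:structure}). It has dimension ten. If $\beta$ is its
coefficient then, up to phases, $\M_{+++}=\M_{---}=0$ and
\begin{equation}\label{eq:amp}
\M_{++-}=\M_{--+}=2e\beta m^5\sqrt{(1-x_1)(1-x_2)(1-x_3)}\;
\frac{(1-x_3)^2(x_1-x_2)}{x_1x_2}.
\end{equation}

The same operator adds $h\beta\nu^3$ to the forward amplitude $T_h$ of a photon of
helicity $h$ on an unpolarized electron, where $\nu=p\cdot k$. (The analogous term
makes a neutrino gas optically active \cite{KN,AR}.) The difference
$T=(T_+-T_-)/2$ is odd in $\nu$, and $\text{Im}\,T=\nu\Delta\sigma$, where
$\Delta\sigma=\sigma_+-\sigma_-$ is the difference of total cross sections. The
dispersion relation for $T$ \cite{Luk} therefore gives
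\begin{equation}\label{eq:sumrule}
\beta=\frac2\pi\int\frac{\dd\nu}{\nu^3}\,\Delta\sigma(\nu).
\end{equation}

Particles of mass $M\gg m$ may also generate operators that act through a further
loop of electrons or photons. At dimension ten and at the order considered here,
their coefficients are pure powers of $M$. Any dependence on $\ln M$ thus resides
in $\beta$, both in the decay and in $T$. In such cases
Eqs.~\eqref{eq:amp} and \eqref{eq:sumrule} give the exact coefficient of
$\ln(M^2/m^2)$.

As a check, the tree processes $\gamma e\to W\nu_e$ and $\gamma e\to Ze$ give
(Appendix~\ref{app:cross})
\begin{equation}\label{eq:WZ}
\beta_\text{W}+\beta_\text{Z}=\frac{\sqrt2\,e^2\GF}{180\pi^2\mw^4}
\left[7+30\,\zeta\,\frac{\mw^4}{\mz^4}\ln\frac{\mz^2}{m^2}\right],
\qquad \zeta=1-4\sin^2\theta_\text{W}.
\end{equation}
This reproduces the amplitude of Ref.~\cite{PC} and the logarithmic formula,
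Eq.~(45), of Ref.~\cite{CDGT}, including their normalization and relative sign.

We now turn to lepton loops. At low energies the parity-violating interaction of
charged leptons is
\begin{equation}\label{eq:L}
\mathcal L=G\,V^\mu A_\mu,\qquad G=\frac{\zeta\GF}{2\sqrt2},\qquad
V^\mu=\sum_\ell\bar\ell\gamma^\mu\ell,\qquad
A^\mu=\sum_\ell\bar\ell\gamma^\mu\gamma_5\ell .
\end{equation}
Its four-electron part is the difference of the squares of the right- and
left-handed currents. Each square is invariant under a Fierz transformation, so
exchange contractions equal direct ones. Every diagram can therefore be drawn with
one of the weak currents in a closed lepton loop, provided that electron loops are
counted twice.

Suppose that a closed subgraph emits $n$ real photons and is tied to the rest of
the diagram by one current only, either at the weak vertex or through a single
photon. Such diagrams sum to products
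\begin{equation}\label{eq:fact}
\langle n\gamma|j_\mu|0\rangle\,\langle(3-n)\gamma|j'^\mu|\text{p-Ps}\rangle=0 .
\end{equation}
For $n\le1$ the first factor vanishes on shell. For $n=2$ it is proportional to
the momentum of the photon pair, by the Landau--Yang theorem \cite{LY}, while $C$
selects the conserved vector current for $j'$. For $n=3$ the second factor is
proportional to $p^\mu$ and requires $j'=A$, so that $j$ is conserved. The
closed-loop diagrams of lowest order were already discarded in Ref.~\cite{CDGT}.
With the Fierz identity, Eq.~\eqref{eq:fact} also explains the cancellation of the
remaining $1/\mz^2$ terms found there. It holds with Coulomb binding included.

The first diagrams that escape Eq.~\eqref{eq:fact} have two loops and are of order
$Ge^5$. In them the lepton loop is tied to the open electron line by both the weak
vertex and a virtual photon. Their sum is ultraviolet finite and contains no
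$\ln\mz$. Indeed, the only $C$- and $P$-odd counterterm of dimension at most six
is, by the equations of motion, $V\cdot A$ itself, whose one-loop matrix element
vanishes. There is no infrared or Coulomb singularity, because the Ward identity
makes the closed loop vanish with the momentum of the virtual photon.

At this order $\Delta\sigma$ comes from $\gamma e\to e\ell^+\ell^-$, through the
interference of photon exchange with Eq.~\eqref{eq:L}. Elastic scattering does not
contribute, for the reasons behind Eq.~\eqref{eq:fact}. For a lepton of any mass
$M$, distinct from the electron, we find (Appendix~\ref{app:cross})
\begin{equation}\label{eq:ds}
\Delta\sigma_\ell=-\frac{2\alpha^2G}{\pi}\int_0^1\!\dd z\int_0^1\!\dd y\,
(2-y)(1-\tau)\,\theta(1-\tau)
\left\{1-\tau+\tau\left[\frac{(1-2Y)(1-4w)}{2w}+\frac{2wy^2}{1-y}\right]\right\},
\end{equation}
where
\begin{equation}\label{eq:defs}
w=z(1-z),\qquad Q_0^2=\frac{m^2y^2}{1-y},\qquad
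Y=\frac{M^2}{M^2+wQ_0^2},\qquad \tau=\frac{M^2/w+Q_0^2}{2\nu y}.
\end{equation}
For electrons one sets $M=m$ and multiplies by two.

The muon loop can be expanded in $1/m_\mu$. At order $1/m_\mu^2$ it generates
two-electron operators of dimension eight, which do not contribute, and two
four-electron operators. One is $V_\mu\tilde F^{\mu\rho}V_\rho=0$. The other is
$A_\mu\Box V^\mu$, whose matrix element is the $1/\mz^4$ term of $Z$ exchange,
shown to vanish in Ref.~\cite{CDGT}. The amplitude thus starts at $1/m_\mu^4$. Its
logarithmic part is Eq.~\eqref{eq:amp} with (Appendix~\ref{app:int})
\begin{equation}\label{eq:bmu}
\beta_\mu=-\frac{2\alpha^2G}{105\pi^2m_\mu^4}\ln\frac{m_\mu^2}{m^2}.
\end{equation}

The electron loop involves no mass other than $m$. Its amplitude is $Ge^5m$ times
a function of the $x_i$, so it is the leading term unless that function vanishes.
In view of the one-loop cancellations, this possibility has to be excluded. Near
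the threshold $\nu=4m^2$, Eq.~\eqref{eq:ds} gives
\begin{equation}\label{eq:thr}
\Delta\sigma_e\simeq-\frac{64\alpha^2G}{81\sqrt3}
\left(\frac{\nu}{4m^2}-1\right)^2 .
\end{equation}
We prove in Appendix~\ref{app:thr} that this threshold also produces a branch
point in the analytic continuation of the decay amplitude. Hence \emph{the
electron-loop amplitude of order $Ge^5$ does not vanish}. Its $(++-)$ component is
nonzero almost everywhere in the Dalitz plot.

The integral \eqref{eq:sumrule} can be done for electrons as well:
\begin{equation}\label{eq:be}
\beta_e=-\frac{609\pi^2-6010}{27}\,\frac{\alpha^2G}{\pi^2m^4}
\approx-0.0218\,\frac{\alpha^2G}{\pi^2m^4}.
\end{equation}
This is the exact two-loop coefficient of $\nu^3$ in $T$. For the decay it only
sets the scale, since operators of higher dimension are no longer suppressed.

\section{Decay Rate and Photon Spectrum\label{sec:rate}}

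With $|\psi(0)|^2=\alpha^3m^3/8\pi$, Eq.~\eqref{eq:amp} leads to
\begin{equation}\label{eq:rate}
\Gamma=\frac{|\psi(0)|^2}{4m^2}\,\frac{m^2}{3!\,32\pi^3}
\int\dd x_1\dd x_2\sum_{h_i}|\M|^2=\frac{\alpha^4\beta^2m^{13}}{64\pi^3}\,I .
\end{equation}
The phase-space integral is the one that enters the rate of Ref.~\cite{PC},
\begin{equation}
I=\int\dd x_1\dd x_2\,\frac{(1-x_1)(1-x_2)(1-x_3)^5(x_1-x_2)^2}{x_1^2x_2^2}
=\frac{\pi^2}{3}-\frac{145081}{44100}\approx4.95\cdot10^{-5}.
\end{equation}
We divide by the two-photon width $\alpha^5m/2$ and use the low-energy value
$\sin^2\theta_\text{W}=0.238$. The muon loop, taken alone, gives
\begin{equation}\label{eq:brmu}
\text{Br}(\pggg;\mu\text{ loop})\simeq
\frac{\alpha^3\zeta^2\GF^2m^{12}I}{705600\,\pi^7m_\mu^8}
\ln^2\frac{m_\mu^2}{m^2}\approx7\cdot10^{-63},
\end{equation}
with relative corrections of order $1/\ln(m_\mu^2/m^2)$. This gauge-invariant
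contribution already exceeds Eq.~\eqref{eq:oneloop} by twelve orders of magnitude.

Since Eq.~\eqref{eq:amp} has a fixed shape, the $W$ loops, the $Z$ logarithm and
the muon logarithm share one normalized photon spectrum. It is the spectrum found
in Ref.~\cite{PC}, which rises as $x^5$ and vanishes at $x=1$. The electron loop
need not have this shape.

All loops other than the electron loop, hadronic ones included, are suppressed by
powers of $m$ over a heavier mass. The leading term in the standard model is
therefore
\begin{equation}\label{eq:main}
\text{Br}(\pggg)=c\,\alpha^3\left[\GF m^2(1-4\sin^2\theta_\text{W})\right]^2,
\qquad c>0,
\end{equation}
where $c$ is a pure number, independent of all masses and couplings.
Parametrically this is larger than the one-loop result by $\alpha^2(\mz/m)^8$, and
smaller than the estimate of Ref.~\cite{BN} by $\alpha^2$.

We have not computed $c$. To estimate it we insert Eq.~\eqref{eq:be} into
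Eq.~\eqref{eq:rate}, which gives
\begin{equation}\label{eq:est}
c\sim\left(\frac{609\pi^2-6010}{27}\right)^2\frac{I}{256\pi^7}
\approx3\cdot10^{-14},\qquad \text{Br}(\pggg)\sim10^{-46}.
\end{equation}
This keeps one term of an expansion that has no small parameter, so it indicates
only the rough size of the effect. Equations~\eqref{eq:brmu} and \eqref{eq:main}
do not depend on it.

\section{Conclusions\label{sec:concl}}

The factor $(m/\mw)^8$ in the rate of $\pggg$ is a property of the one-loop
approximation. Two-loop diagrams with a closed electron loop give a nonzero
amplitude with no heavy mass other than that in $\GF$, and lead to
Eq.~\eqref{eq:main}. The muon loop alone gives a rate $10^{12}$ times the one-loop
value, and for the electron loop we estimate a factor of $10^{29}$. A precise
prediction requires the full two-loop function of the photon energies. The decay
remains far too rare to be a background in tests of $C$ symmetry.

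\appendix

\section{Amplitude structure\label{app:structure}}

Operators that vanish by the equations of motion can be dropped, so we classify
on-shell contact amplitudes. Those with one photon are the dipole moments, which
are even under $C$.

A contact amplitude for a spinless state and three photons has the form
$[12]^3\langle13\rangle\langle23\rangle$ or $[12][23][31]$, or a conjugate, times
a polynomial in the $k_i\cdot k_j$. Bose symmetry makes the polynomial
antisymmetric in $1\leftrightarrow2$ in the first case, and totally antisymmetric
in the second. The degree in momenta is thus at least seven. An operator of
dimension $d$ supplies $d-6$ momenta and the spin projector at most one more, so
$d\ge12$.

For two photons define $f_i^{\mu\rho}=k_i^\mu\epsilon_i^{*\rho}-k_i^\rho
\epsilon_i^{*\mu}$, the matrix product $\Theta=f_2f_3$, $K=k_2-k_3$, and
$r=(p_--p_+)/2$, where $p_\mp$ are the $e^\mp$ momenta. For opposite helicities
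$\Theta^{\mu\rho}=\frac14\langle3|\gamma^\mu|2]\langle3|\gamma^\rho|2]$, up to a
phase or conjugation. It is symmetric and transverse to $k_2$ and $k_3$. Contact
amplitudes are polynomials in $k_2\cdot k_3$ and $r\cdot K$ times
\begin{align}
h_2=-h_3:&\quad\Theta_{\mu\rho}r^\rho\,
\bar v\{\gamma^\mu,\ \gamma^\mu\gamma_5,\ r^\mu,\ r^\mu\gamma_5\}u,\\
h_2=h_3:&\quad(\text{tr}\,\Theta)\,
\bar v\{1,\ \gamma_5,\ \slashed K,\ \slashed K\gamma_5\}u,
\qquad\Theta_{\mu\rho}\,\bar v\sigma^{\mu\rho}u .
\end{align}
Charge conjugation reverses $r$ and the vector and tensor bilinears. The Bose
symmetric, $C$-odd structures with $d\le10$ are then
\begin{equation}\label{eq:ops}
\bar v\gamma^\mu\gamma_5u\;S_{\mu\rho}r^\rho
\qquad\text{and}\qquad
-\frac\beta4\,h_2\,\delta_{h_2,-h_3}\,\bar v\gamma^\mu u\;
\Theta_{\mu\rho}r^\rho\;r\cdot K .
\end{equation}
Here $S$ is $\Theta$ or $(k_2\cdot k_3)\Theta$ for opposite helicities, and
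$K_\mu K_\rho\,\text{tr}\,\Theta$ for equal ones. In the forward limit $r=p$,
$K=2k$ and $\Theta^{\mu\rho}=-k^\mu k^\rho$. The first structure then averages to
zero over the electron spin, and the second equals $h\beta\nu^3$.

In the decay, photon 1 is radiated by the electron ($r=-k_1/2$), by the positron
($r=k_1/2$), or from a covariant derivative. In the gauge $p\cdot\epsilon_1=0$,
emission from a leg inserts $e\slashed k_1\slashed\epsilon_1^*/(2p\cdot k_1)$ next
to the spinor. The first structure gives
\begin{equation}\label{eq:axial}
e\,\bar v\left(\frac{k_1^\rho}{4p\cdot k_1}
[\slashed k_1\slashed\epsilon_1^*,\gamma^\mu]-\gamma^\mu\epsilon_1^{*\rho}\right)
\gamma_5u\;S_{\mu\rho}\ \propto\ \epsilon_1^*\cdot S\cdot(2p-k_1)=0,
\end{equation}
because $\bar v\gamma^\mu\gamma_5u\propto p^\mu$, and $S$ is symmetric and
transverse to $2p-k_1=k_2+k_3$.

The second structure is quadratic in $r$. Order its covariant derivatives
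symmetrically; other orderings differ by three-photon contact terms. Emission from
the vertex is then proportional to $p_--p_+=0$, and the legs give
\begin{equation}\label{eq:vector}
\M_{++-}=-\frac\beta{16}(J\cdot\Theta\cdot k_1)(k_1\cdot K)+(1\leftrightarrow2),
\qquad
J^\mu=\frac{e\,\bar v\{\gamma^\mu,\slashed k_1\slashed\epsilon_1^*\}u}{2p\cdot k_1}.
\end{equation}
Up to constant phases, $J=2\sqrt2\,eh_1\epsilon_1^*$ and
\begin{equation}\label{eq:pole}
J\cdot\Theta\cdot k_1=\frac{e\,[12]^3\langle13\rangle\langle23\rangle}{4m^2x_1}.
\end{equation}
The numerator is odd under $1\leftrightarrow2$. Equation~\eqref{eq:amp} follows
from $|[12]|^2=4m^2(1-x_3)$ and its permutations, $k_1\cdot K=2m^2(x_2-x_3)$, and
\begin{equation}
\frac{x_2-x_3}{x_1}-\frac{x_1-x_3}{x_2}=\frac{2(1-x_3)(x_2-x_1)}{x_1x_2}.
\end{equation}

\section{Helicity-dependent cross sections\label{app:cross}}

\emph{Massive boson.} Consider $\gamma(k)\,e(p)\to e(p')$ plus a neutral vector
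boson of mass $\lambda$ with chiral couplings $g_{L,R}$. Let
$\nu'=k\cdot p'=(1-y)\nu$. For a massless electron of chirality $\chi$ the squared
amplitude is
\begin{equation}\label{eq:massless}
4e^2g_\chi^2\,\frac{(\hat s-\lambda^2)^2}{-\hat s\hat u}
\qquad\text{or}\qquad
4e^2g_\chi^2\,\frac{(\hat u-\lambda^2)^2}{-\hat s\hat u},
\qquad \hat s=2\nu,\quad\hat u=-2\nu',
\end{equation}
for equal or opposite photon and electron helicities. For $m\ne0$ the
vector--axial interference is proportional to
\begin{equation}
\text{Tr}\left[(\slashed p'+m)O^\mu(\slashed p+m)\bar O_\mu\gamma_5\right],\qquad
O^\mu=\frac{\gamma^\mu\slashed k\slashed\epsilon}{2\nu}
+\frac{\slashed\epsilon\slashed k\gamma^\mu}{2\nu'}
-\frac{\epsilon\cdot p'}{\nu'}\gamma^\mu .
\end{equation}
Since $\slashed k^2=0$ and $\gamma^\mu\slashed k\slashed\epsilon\gamma_\mu=0$, the
$m^2$ term vanishes, and the trace is unchanged when multiples of $k$ are added to
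$p$ and $p'$. We use this to make both null. The massless result then applies with
$\lambda^2\to\lambda^2+Q_0^2$. With $\dd\sigma=|\M|^2\dd y/(32\pi\nu)$,
\begin{equation}\label{eq:boson}
\Delta\sigma=\frac{e^2(g_L^2-g_R^2)}{16\pi\nu}\int_0^1\dd y\,
\frac{y(2-y)}{1-y}(2t-1)\,\theta(1-t),\qquad t=\frac{\lambda^2+Q_0^2}{2\nu y}.
\end{equation}
The sum rule gives
\begin{equation}
\beta=\frac{e^2(g_L^2-g_R^2)}{6\pi^2}\int_0^1\dd y\,
\frac{y^4(2-y)}{(1-y)(\lambda^2+Q_0^2)^3}.
\end{equation}
For the $Z$, $g_L^2-g_R^2=\sqrt2\zeta\GF\mz^2$ and the integral is
$\mz^{-6}[\ln(\mz^2/m^2)+\mathcal O(1)]$. For the $W$, $g_L^2=2\sqrt2\GF\mw^2$ and
$g_R=0$. Its amplitude differs from the neutral one only by the charge factor
$(1-y)/y$ \cite{GHL}, so the integral becomes
$\mw^{-6}\int\dd y\,y^2(1-y)(2-y)=7/(60\mw^6)$. This gives Eq.~\eqref{eq:WZ}.

In $\gamma e\to e\ell^+\ell^-$ the real photon is absorbed by the electron
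(Compton amplitude) or by the pair (Bethe--Heitler amplitude). There are three
interference terms. We denote their contributions to the braces in
Eq.~\eqref{eq:ds} by $b_1$, $b_2$ and $b_3$.

\emph{Compton term.} The pair acts as a vector boson with the spectral density
$\varrho=(2\alpha/\pi)\int\dd z\,w\,\theta(\lambda^2-M^2/w)$. By Furry's theorem
only its vector current contributes. Equation~\eqref{eq:L} multiplies the exchange
of a photon of momentum $q$ by $1\pm Gq^2/e^2$ for right- and left-handed
electrons. Hence $g_L^2-g_R^2\to-4G\varrho\,\dd\lambda^2$ in Eq.~\eqref{eq:boson}.
Using $\dd\lambda^2=2\nu y\,\dd t$ and $\int_\tau^1(2t-1)\dd t=\tau(1-\tau)$, we
get
\begin{equation}
b_1=\frac{2\tau wy^2}{1-y}.
\end{equation}

\emph{Bethe--Heitler term.} This is inelastic scattering on a polarized photon,
with $Q^2=-q^2=2\nu xy\ge Q_0^2$. Again only the vector current of the pair
contributes. The vector--axial electron tensor does not contain $m$, so the usual
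spin-dependent cross section $\pm4\pi\alpha^2h(2-y)g_1/Q^2$ applies. Multiplying
it by $\mp2GQ^2/e^2$ gives
\begin{equation}
\frac{\dd\Delta\sigma}{\dd x\,\dd y}=-4\alpha G(2-y)\,g_1(x,Q^2).
\end{equation}
The lowest-order structure function is known \cite{g1}. For unit charge and
$v^2=1-4M^2/[2\nu y(1-x)]$,
\begin{equation}
g_1=\frac{\alpha}{2\pi}\left[(2x-1)\ln\frac{1+v}{1-v}+(3-4x)v\right]
=\frac{\alpha}{2\pi}\int_{|2z-1|<v}\dd z\left[\frac{2x-1}{2w}+3-4x\right].
\end{equation}
At fixed $z$ and $y$, the variable $x$ runs from $\tau(1-Y)$ to $1-\tau Y$. The
integrand is linear in $x$, so
\begin{equation}
b_2=1+\tau\,\frac{(1-2Y)(1-4w)}{2w}.
\end{equation}

\emph{Mixed term.} Here the lepton loop is the axial triangle with one real
photon. Let $a'$ be the potential of the virtual photon, of momentum $q$, and let
$\tilde F$ be the dual field of the real one, with $\tilde F^{i0}=B^i$. Both
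include the charge. The Schouten identity reduces Rosenberg's tensor \cite{Ros} to
\begin{equation}\label{eq:triangle}
\langle A^\mu\rangle=\frac{q^2}{2\pi^2}\,\tilde F^{\mu\rho}a'_\rho
\int_0^1\!\dd z\int_0^1\!\dd u\,\frac{1-u}{M^2/w-(q+uk)^2}+(q+k)^\mu(\dots).
\end{equation}
The last term drops out against the conserved electron current. The factor $q^2$
cancels the propagator in $a'=-e^2V/q^2$. What remains is an interaction
$V_\mu\tilde F^{\mu\rho}V_\rho$ between two points. If the wave has phases
$\varphi$ and $\varphi-\delta$ at these points, $\tilde F$ is taken at
$\varphi-u\delta$. Adding the two orderings along the electron line replaces $1-u$
by $1-2u$.

We describe the real photons by the wave
$a(\varphi)=e(\epsilon\,\text{e}^{-i\varphi}+\epsilon^*\text{e}^{i\varphi})$. Then
$\tilde F^{\mu\rho}=-h(k^\mu a^\rho-k^\rho a^\mu)$ and
$a(\varphi)\cdot a(\varphi')=-2e^2\cos(\varphi-\varphi')$. In the wave, an
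electron of momentum $P$ acquires the factor
$1+\slashed k\slashed a/(2k\cdot P)$ and a phase \cite{Volkov}. For an
intermediate electron of momentum $p-q$, the spin-averaged trace contracted with
$\tilde F$ is
\begin{equation}
-2h(2\nu-k\cdot q)\;a(\varphi-u\delta)\cdot[a(\varphi)-a(\varphi-\delta)]
=4he^2(2\nu-k\cdot q)\,[\cos u\delta-\cos(1-u)\delta].
\end{equation}
This is already of second order in the wave, so the phases can be dropped. The two
cosines contribute equally and shift $q$ by $\pm uk$:
\begin{align}
T_\text{mixed}&=-\frac{2Ge^4}{\pi^2}\int\dd z\,\dd u\,(1-2u)\sum_\pm
\int\frac{\dd^4q}{(2\pi)^4}\,
\frac{i(2\nu-k\cdot q)}{[M^2/w-(q\pm uk)^2](q^2-2p\cdot q)}\nonumber\\
&=\frac{2\alpha^2G}{\pi^2}\,\nu\int\dd z\,\dd y\,\dd u\,(2-y)(1-2u)
\ln\left(1-\frac{u^2}{\tau^2}-i0\right).
\end{align}
The divergence cancels because $\int_0^1(1-2u)\dd u=0$. The imaginary part gives
$b_3=-\tau$, and $b_1+b_2+b_3$ is the expression in Eq.~\eqref{eq:ds}.

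As a check, we evaluated the tree amplitudes at threshold with two-component
spinors. For $h=+1$, the spin sums of the electromagnetic amplitude times the
conjugate weak amplitude are
\begin{equation}
-\frac{16e^4G(M+m)}{M}\times\left\{\frac{2M^2}{m(2M+m)},\ 1,\ -1\right\}
\end{equation}
for the three terms. The entries in braces equal $b_1$, $b_2$ and $b_3$ at the
threshold point $\tau=1$, $w=1/4$, $y=2M/(2M+m)$. For $M=m$, multiplying by the
three-body phase space also reproduces the normalization of Eq.~\eqref{eq:thr}.

\section{Integrals\label{app:int}}

We insert Eq.~\eqref{eq:ds} into Eq.~\eqref{eq:sumrule} and use
$\dd\nu/\nu^3\to4y^2w^2Y^2\tau\,\dd\tau/M^4$. Both $\tau$ integrals equal $1/12$,
so
\begin{equation}
\beta_\ell=-\frac{4\alpha^2G}{3\pi^2M^4}B,\qquad
B=\int\dd z\,\dd y\,y^2(2-y)\,w^2Y^2
\left[1+\frac{(1-2Y)(1-4w)}{2w}+\frac{2wy^2}{1-y}\right].
\end{equation}
For $M\gg m$ only the last term gives a logarithm, cut off at
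$1-y\sim m^2/M^2$. Since $\int w^3\dd z=1/140$, we have
$B=\frac1{70}\ln(M^2/m^2)+\mathcal O(1)$, which is Eq.~\eqref{eq:bmu}.

For $M=m$ let $\kappa=y^2/(1-y)$, so that $w\kappa=1/Y-1$. Integration by parts
gives $\int\dd z\,(1-4w)\phi'(w)=2\int\dd z\,\phi(w)$ whenever $\phi(0)=0$.
Applying this to the middle term, we obtain
\begin{equation}
B=\int_0^1\dd y\,\frac{(2-y)(1-y)^2}{y^2}
\int_0^1\dd z\left(\frac2Y-7+7Y-2Y^2-\ln Y\right).
\end{equation}
With $L=-\ln(1-y)$, the $z$ integrals are $\int\dd z/Y=1+\kappa/6$ and
\begin{equation}
\int Y\dd z=\frac{2(1-y)L}{y(2-y)}\equiv H,\qquad
\int Y^2\dd z=\frac{2(1+H)}{\kappa+4},\qquad
-\int\ln Y\,\dd z=\frac{(2-y)L}{y}-2 .
\end{equation}
In partial fractions,
\begin{align}
B=\int_0^1\dd y\,\bigg\{&-\frac{16}{y^2}+\frac{40}{y}+\frac1{2-y}-\frac{94}3+6y
+\frac{y^2}3\nonumber\\
&+L\left[\frac{16}{y^3}-\frac{48}{y^2}+\frac{99}{2y}-20+y-\frac1{(2-y)^2}
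+\frac5{2(2-y)}\right]\bigg\}=\frac{203\pi^2}{24}-\frac{3005}{36}.
\end{align}
With the factor of two for electrons this is Eq.~\eqref{eq:be}.

Near threshold,
$1-\tau\simeq\nu/(4m^2)-1-3(z-\frac12)^2-\frac{81}{16}(y-\frac23)^2$, and the
braces in Eq.~\eqref{eq:ds} tend to $2/3$. Integration over the ellipse $\tau<1$
gives Eq.~\eqref{eq:thr}.

\section{The electron-loop amplitude does not vanish\label{app:thr}}

We continue the decay amplitude to the reaction
$\gamma+\text{p-Ps}\to2\gamma$ and exhibit a singularity there. The general
methods are described in Ref.~\cite{ELOP}.

\emph{Analyticity.} Apart from kinematic factors, each two-loop diagram is an
integral over Feynman parameters $\alpha_j\ge0$ of powers of
\begin{equation}
\F=\mathcal U\sum_j\alpha_jm_j^2-\sum_{\mathcal T}q_{\mathcal T}^2
\prod_{j\notin\mathcal T}\alpha_j .
\end{equation}
Here $\mathcal U$ is the first Symanzik polynomial, and $q_{\mathcal T}$ is the
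momentum flowing between the two parts of the spanning two-forest $\mathcal T$.
The variable invariants are $(p-k_i)^2=m^2(1-2x_i)$ and
$(2p-k_i)^2=4m^2(1-x_i)$. For all real $x_i$, every invariant obeys
$q_{\mathcal T}^2\le(q_{\mathcal T}^0)^2$. The principle of least dissipation for
electric networks then gives
\begin{equation}
\F\ge\mathcal U\sum_j\alpha_j(m_j^2-E_j^2)
\end{equation}
for any routing $E_j$ of the external energies through the diagram.

The electron lines form a single path that passes twice through the weak vertex.
We route the energy along this path and send none through the virtual photon. If
all $x_i\ge0$, the energy falls monotonically from $m$ to $-m$, so $\F\ge0$. Since
$\F$ is linear in the $x_i$, we can write $\F=\sum_ix_i\F_i$ with $\F_i\ge0$. The
integrals are therefore analytic in the whole triangle $x_i>0$, which contains the
decay region.

Now fix $1<x_1<2$ and let $\text{Im}\,x_2<0$. Then
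$\text{Im}\,\F=(\F_2-\F_3)\,\text{Im}\,x_2$, and where $\F_2=\F_3$ we have
$\F=x_1\F_1+(2-x_1)\F_2$. No new zero of $\F$ appears, so the amplitude is
analytic in this half-plane. For real $x_2<0$ we have $x_3>|x_2|$, so a new zero
requires $\F_2>\F_3$. The boundary value thus carries the Feynman prescription
$\F-i0$. Near $x_2=-4$ it is the physical amplitude for
$\gamma(-k_2)+\text{p-Ps}\to\gamma(k_1)+\gamma(k_3)$, whose allowed range at that
energy is $1<x_1<5$.

\emph{Singularities.} In a physical region, a singularity requires a reduced graph
that describes a classical process \cite{CN}. A virtual photon of zero momentum
decouples from the closed loop. Each vertex then needs at least two incoming and
two outgoing lines. With five external lines and two loops there are at most three
vertices, and the last one emits both final photons.

A graph with three vertices has four internal lines, two of which join the middle
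vertex to the last. It is either a chain of two-particle thresholds or a triangle.
In the triangle those two lines have the same velocity, so both are fermions. The
last vertex has no external fermion, so the line joining it to the first is the
photon. Massive particles would then have to catch up with that photon, which is
impossible.

Only normal thresholds remain. Those that depend on the photon energies lie at
$x_2=0$, except for the three-fermion threshold $(p-k_2)^2=9m^2$ at $x_2=-4$.
There the photon converts one constituent into three fermions, while the other is
a spectator.

\emph{The coefficient.} By the cutting rules \cite{Cut}, the leading discontinuity
at this threshold is $(x_2+4)^2R(x_1)$. The first factor is the three-body phase
space. The function $R$ is a product of tree amplitudes, taken to first order in
$G$ and summed over the two choices of spectator. Each of the three fermions has
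momentum $(p-k_2)/3$. Apart from the overall spinor factor, $R$ is rational in
$x_1$. It suffices to show that it has a pole at $x_1=0$ for helicities $(++-)$.

The tree propagators that depend on $x_1$ have denominators proportional to $x_j$,
$10-x_j$ or $7-x_j$, where $j=1,3$ and $x_3=6-x_1$. None vanishes for $1<x_1<2$.
At $x_1=0$ only the emission of photon 1 from the spectator is singular. Its
residue contains the on-shell amplitude for $e^+e^-\to\gamma_2\gamma_3$ with the
three-fermion state $X$ exchanged.

The two identical fermions in $X$ have equal momenta and form a singlet, so $X$
has spin $1/2$ and mass $3m$. Gauge invariance fixes the $e\gamma X$ vertex to be
$\bar u_X\slashed k\slashed\epsilon(d+d_5\gamma_5)u$, with constants $d$ and
$d_5$. The threshold asymmetry is proportional to $\text{Re}(d^*d_5)$, which is
therefore nonzero by Eq.~\eqref{eq:thr}. For $h_2=-h_3$, the part of the exchange
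that is linear in $d_5$ is
\begin{equation}
2\,\text{Re}(d^*d_5)\;\bar v\,\slashed k_3\slashed\epsilon_3^*
(\slashed p_--\slashed k_2)\slashed k_2\slashed\epsilon_2^*\gamma_5u
\ \propto\ \bar v\gamma^\mu(\gamma_5+\eta)u\;\Theta_{\mu\rho}r^\rho ,
\end{equation}
where $\eta=\pm1$ is fixed by $h_2$. This is the term with a positron spectator,
for which $r=k_1/2$. The amplitude is odd under $C$, so the term with an electron
spectator has $\eta\to-\eta$ and $r=-k_1/2$.

The two axial parts sum to the residue of Eq.~\eqref{eq:axial}, which is zero. The
two vector parts add and give $\frac12\eta\,J\cdot\Theta\cdot k_1$. By
Eq.~\eqref{eq:pole} this has a pole at $x_1=0$, since its numerator does not
vanish at $(x_1,x_2,x_3)=(0,-4,6)$.

Thus $R$ is not identically zero, and the amplitude has a branch point at
$x_2=-4$. By analyticity, $\M_{++-}$ can vanish only on a subset of the decay
region of measure zero. This proves that $c>0$ in Eq.~\eqref{eq:main}.

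\end{document}
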